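\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bs}{B^{\rm sm}}

\begin{document}

\title[The N\'eel-Brown law in three dimensions]
{The N\'eel-Brown Law for the Stochastic Landau-Lifshitz-Gilbert Equation in Three Dimensions}
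\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study magnetisation reversal for the three-dimensional Landau-Lifshitz-Gilbert equation driven by thermal white noise on a spin lattice of mesh $1/N$. We prove that reversal takes a time $\exp((B+o(1))/\eps)$, where $\eps$ is the thermal energy and $B$ is the mountain pass height of the continuum micromagnetic energy. For a body of any shape, with stray field and with Bloch points allowed, this holds when $\eps N^3\log N\to0$. For a periodic sample we only need $\eps N$ to be small, which covers the Heisenberg model at a fixed low temperature as $N\to\infty$. There we identify the exponent for local energies with a mirror symmetry and for small samples, and bound it from both sides for other energies.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}
Thermal agitation eventually drives a ferromagnet out of any stable state. N\'eel \cite{Neel} and Brown \cite{Brown} predicted that this takes a time
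\begin{equation}\label{NB}
\tau\approx\exp(B/\eps),
\end{equation}
where $\eps$ is the thermal energy and $B$ is the lowest energy barrier around the state. Their argument concerns particles so small that the magnetisation is a single unit vector. In a larger body $D\subset\R^3$ the magnetisation is a map $u:D\to\Sp$ with energy
\begin{equation}\label{energy}
E(u)=\frac12\int_D|\nabla u|^2\,dx+\Phi(u),
\end{equation}
where $\Phi$ accounts for anisotropy, the applied field and the stray field. Reversal may then go through domain walls \cite{Braun} or through point singularities, called Bloch points \cite{Thiaville}. Formula \eqref{NB} is still used in this situation, with $B$ the height of a mountain pass of $E$. It ought to follow from the stochastic Landau-Lifshitz-Gilbert (LLG) equation
\begin{equation}\label{SLLG}
du=\big[\lambda_1u\times H-\lambda_2u\times(u\times H)\big]dt+\sqrt{2\lambda_2\eps}\;u\times\circ\,dW,\qquad H=\Delta u-\Phi'(u),
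\end{equation}
with the Neumann boundary condition. Here $\lambda_1\in\R$, $\lambda_2>0$, and $dW/dt$ is space-time white noise.

\medskip\noindent
Kohn, Reznikoff and Vanden-Eijnden \cite{KRV} analysed the switching of a uniform magnetisation. Brze\'zniak and Goldys \cite{BG}, see also \cite{BGJ1}, constructed weak martingale solutions in three dimensions for a noise that is regular in space, and named the transitions between non-uniform equilibria as the purpose of that theory. The later results on transitions are one-dimensional. Large deviation principles were proved in \cite{BGJ2,GH}. Brze\'zniak, Gu and Li \cite{BGL} obtain \eqref{NB} for the exit from a sublevel set of the energy, with a trace class noise whose cut-off is removed after $\eps\to0$. For a spin chain, Gao et al.\ \cite{Gao} prove convergence to the harmonic map heat flow on bounded time intervals when the temperature is a high power of the mesh. We know of no derivation of \eqref{NB} from the LLG dynamics in three dimensions.

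\medskip\noindent
With white noise, equation \eqref{SLLG} needs a cut-off. We use the one provided by the material, a lattice of spacing $1/N$. The equation then becomes the Langevin dynamics of the classical Heisenberg ferromagnet at inverse temperature $\beta=1/(\eps N)$. For fixed $N$ and $\eps\to0$ the exit problem belongs to the Freidlin-Wentzell theory \cite{FW}, whose answer depends on the mesh. We prove \eqref{NB}, with the barrier of the continuum energy \eqref{energy}, in two situations.

The first is an arbitrary bounded Lipschitz body, with an arbitrary $\Phi$, and $\beta\gg N^2\log N$. The main step is to show that the lattice creates no barriers of its own, even when Bloch points are nucleated and moved. We do this by repeatedly exchanging halves of two configurations, which we glue with the projection of Hardt, Kinderlehrer and Lin \cite{HKL}.

The second is a periodic sample at a \emph{fixed} low temperature: $\beta$ exceeds a constant and $N$ is arbitrarily large. A typical configuration now has exchange energy of order $N^2/\beta$, so the energy estimates behind \cite{BG} are not available. Moreover, the entropy of the spin waves is of order $N^3$, while $\log\tau$ is of order $\beta N$. For the Ising model, metastability at fixed temperature is the subject of \cite{SchSh}. For continuous spins we proceed differently. We carry the whole Gibbs measure over the mountain pass by space-dependent rotations, in the spirit of Mermin and Wagner \cite{MW}. The cost is controlled by a combination of Gaussian domination \cite{FSS} and the diamagnetic inequality \cite{BFS}. No mixing estimate inside the well is needed.

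Some questions remain open. At fixed temperature we treat only the torus, and our upper bound uses only smooth reversal paths. It matches the lower bound in the two classes of Proposition \ref{prop-equal}, but we do not claim that it always does. We do not compute the prefactor in \eqref{NB}.

\medskip\noindent
Section 2 introduces the model and the barrier and states the results, Theorems \ref{thm-domain}, \ref{thm-torus} and \ref{thm-neel}. Section 3 contains the estimates on the Gibbs measure and on the lattice energy. Section 4 turns them into estimates on the dynamics. The Appendices contain the reflection argument and the comparison of the two barriers.

\medskip\noindent
We write $\LL=L^2(D,\R^3)$, with norm $\|\cdot\|$ and inner product $\lb\cdot,\cdot\rb$, and use the same symbols for gradients. Distances between maps are taken in $\LL$, and $U_r(u)$ is the open ball of radius $r$ around $u$. The mean of $u$ over $D$ is $\bar u$. Vectors are identified with constant maps. Constants $C$ do not depend on $N$ or $\beta$.

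\section{Definition of the barrier and the main results}
The set $D$ is either a bounded connected Lipschitz domain in $\R^3$ or the torus $\T=\R^3/\mathbb Z^3$. We define $E$ by \eqref{energy} on $H^1(D,\Sp)$ and put $E=\infty$ elsewhere on $\LL$. We assume:

\smallskip\noindent
(A1) \emph{$\Phi:\LL\to\R$ has a Lipschitz gradient $\Phi'$ and is smooth on every finite-dimensional space of step functions.}

\smallskip\noindent
The standard example is
\[
\Phi(u)=\int_D\varphi(x,u(x))\,dx+\frac{\kappa_d}2\int|\nabla\psi_u|^2dx,\qquad \Delta\psi_u=\operatorname{div}(u1_D),
\]
with $\varphi$ smooth and with bounded second derivatives in $u$. The potential $\psi_u$ is defined on $\R^3$, or on $\T$ if $D=\T$. By (A1), $\Phi$ is bounded and Lipschitz on bounded sets. Hence the sets $K_c=\{E\le c\}$ are compact in $\LL$.

Let $\Lambda$ be the set of points $x$ of the lattice $N^{-1}\mathbb Z^3$ for which the cube $x+[0,1/N]^3$ lies in $D$. A configuration $\sigma\in M=(\Sp)^\Lambda$ is identified with the step function equal to $\sigma_x$ on the cube of $x$ and to $0$ outside all cubes. The manifold $M\subset\LL$ inherits a Riemannian metric, with gradient $\nabla_M$, Laplacian $\Delta_M=N^3\sum_x\Delta_{\Sp,x}$ and normalised volume $d\sigma$. For $\beta\ge1$ put
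\[
\cD(\sigma)=\frac1{2N}\sum_{\{x,y\}}|\sigma_x-\sigma_y|^2,\qquad E_N=\cD+\Phi,\qquad \eps=\frac1{\beta N},
\]
where the sum runs over pairs of nearest neighbours in $\Lambda$. The lattice form of \eqref{SLLG} is
\begin{equation}\label{SDE}
d\sigma_x=\big[\lambda_1\sigma_x\times H_x-\lambda_2\sigma_x\times(\sigma_x\times H_x)\big]dt+\sqrt{2\lambda_2\eps N^3}\;\sigma_x\times\circ\,dW_x .
\end{equation}
Here the $W_x$ are independent Brownian motions in $\R^3$, and $H_x$ is $N^2\sum_{y\sim x}(\sigma_y-\sigma_x)$ minus the mean of $\Phi'(\sigma)$ over the cube of $x$. See \cite{BBNP} for background on such systems. The solution is a diffusion on $M$ with generator
\[
\cL F=\lambda_2\big(\eps\Delta_MF-\lb\nabla_ME_N,\nabla_MF\rb\big)+\lambda_1\lb\sigma\times H,\nabla_MF\rb .
\]
Let
\[
Z=\int e^{-\cD/\eps}d\sigma,\qquad \pi=Z^{-1}e^{-\cD/\eps}d\sigma,\qquad \nu=e^{-\Phi/\eps}\pi .
\]
Thus $\pi$ is the Heisenberg measure at inverse temperature $\beta$. The measure $\nu$ is not normalised, and we write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. The vector field $\sigma\times H$ is Hamiltonian, so it preserves $d\sigma$ and $E_N$. Therefore $\nu$ is invariant and
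\begin{equation}\label{form}
\int F\,\cL F\,d\nu=-\lambda_2\eps\|\nabla_MF\|_\nu^2 .
\end{equation}

Fix a unit vector $e$ and a number $b\in(-1,1)$, and let $O=\{u\in\LL:\bar u\cdot e>b\}$. Our second assumption says that $O$ contains a well, which may be only metastable.

\smallskip\noindent
(A2) \emph{$E$ has exactly one minimiser $m_*$ on $\overline O$, and $m_*\in O$. We write $E_*=E(m_*)$.}

\smallskip\noindent
We always start \eqref{SDE} from the Gibbs measure of the well, $\mu=\nu(\cdot\cap O)/\nu(O)$. The reversal time is
\[
\tau=\inf\{t\ge0:\ \bar\sigma(t)\cdot e\le b\}.
\]

\begin{definition}
For $G\subset\LL$ let $\fc(G)$ be the infimum of all $c$ such that the connected component of $m_*$ in $K_c$ meets $G$. The barrier is
\[
B=\fc(\LL\setminus O)-E_* .
\]
A smooth rotation path is a smooth map $R:[0,1]\times\overline D\to SO(3)$ with $R_0=I$. The smooth barrier is
\[
\Bs=\inf\Big\{\max_sE(R_sm_*):\ R\text{ is a smooth rotation path},\ R_1m_*\notin\overline O\Big\}-E_* .
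\]
\end{definition}

Clearly $B\le\Bs$. By (A2) and compactness, $\inf_{\partial O}E>E_*$, so $B>0$. If $D$ is a bounded domain then $B<\infty$. Indeed, by \cite{HKL} $m_*$ extends to a map $\tilde u\in H^1_{\rm loc}(\R^3,\Sp)$ equal to $-e$ near infinity, and $\tilde u(\lambda\,\cdot)$, $\lambda\in[1,\infty]$, is a path of bounded energy. Connectedness is meant in $\LL$, so the definition of $B$ allows Bloch points. Smooth rotations cannot create them, and smooth maps are not dense in $H^1(D,\Sp)$, see \cite{BBC}.

We can now state the results. We assume (A1) and (A2) throughout.

\begin{theorem}\label{thm-domain}
Let $D$ be a bounded domain. For all $\delta,r>0$ there are $a>0$ and $N_0$ such that, if $N\ge N_0$ and $\beta\ge N_0N^2\log N$, then with probability at least $1-e^{-a/\eps}$:\\
(a) $e^{(B-\delta)/\eps}\le\tau\le e^{(B+\delta)/\eps}$;\\
(b) $\dist\big(\sigma(t),K_{E_*+B+2\delta}\big)<r$ for all $t\le\tau$.
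\end{theorem}

Part (b) says that the reversal takes place through an almost lowest pass.

\begin{theorem}\label{thm-torus}
Let $D=\T$ and $\Bs<\infty$. Assume that $m_*=Rp$ for some $p\in\Sp$ and some smooth $R:\T\to SO(3)$. For all $\delta,r>0$ there are $a>0$, $\beta_0$ and $N_0$ such that, for every $\beta\ge\beta_0$ and every even $N\ge N_0$, with probability at least $1-e^{-a\beta N}$:\\
(a) $e^{\beta N(B-\delta)}\le\tau\le e^{\beta N(\Bs+\delta)}$;\\
(b) $\dist\big(\sigma(t),K_{E_*+\Bs+2\delta}\big)<r$ for all $t\le\tau$.
\end{theorem}

The assumption on $m_*$ holds if $m_*$ is smooth and homotopic to a constant. The two exponents in (a) coincide in the following cases. We denote by $\omega_1$ the first positive eigenvalue of the Neumann or periodic Laplacian on $D$.

\begin{proposition}\label{prop-equal}
Assume one of the following.\\
(i) $\Phi(u)=\int_D\varphi(x,u)\,dx$, all the functions $\varphi(x,\cdot)$ are invariant under the reflection in one plane through the origin that contains $e$, and $m_*$ is smooth.\\
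(ii) $b=0$, the gradient $\Phi'(p)$ is a constant map for every constant $p$ with $|p|\le1$, and
\[
{\rm Lip}(\Phi')+2\sup_{|p|\le1}|\Phi'(p)|<\omega_1 .
\]
Then $B=\Bs$. In case (ii), $m_*$ is constant and $B$ is the barrier of the function $\Phi$ on $\Sp$ between $m_*$ and the equator $\{p\cdot e=0\}$.

If moreover $m_*=e$, $Q\in SO(3)$ and $Qe=-e$, then for every $c>\fc(\{-e\})$ there is a smooth rotation path with $R_1=Q$ and $\max_sE(R_se)\le c$.
\end{proposition}

Case (i) places no restriction on the size of the sample. It includes uniaxial anisotropy with an applied field in any direction. Case (ii) includes small homogeneous tori and ellipsoids with their stray field, because a dilation of the sample by $L$ multiplies $\Phi$ by $L^2$. It gives the single-domain barrier of N\'eel and Brown.

For two symmetric wells we also determine when the remanent magnetisation disappears.

\begin{theorem}\label{thm-neel}
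Let $D=\T$, $b=0$, $m_*=e$, and let (i) or (ii) hold. Assume that $\Phi(Qu)=\Phi(u)$ for some $Q\in SO(3)$ with $Qe=-e$, and put $B'=\fc(\{-e\})-E_*$. For every $\delta>0$ there are $a>0$, $\beta_0$ and $N_0$ such that, for $\beta\ge\beta_0$ and even $N\ge N_0$,
\[
\EE\,\bar\sigma(t)\cdot e\ge1-\delta\ \text{ if }t\le e^{\beta N(B'-\delta)},\qquad
|\EE\,\bar\sigma(t)\cdot e|\le e^{-a\beta N}\ \text{ if }t\ge e^{\beta N(B'+\delta)}.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm-torus} and \ref{thm-neel} apply to $\Phi(u)=\kappa\int_\T(1-(u\cdot e)^2)\,dx$ with $b=0$, for every $\kappa>0$. If $6\kappa<4\pi^2$ then $B=B'=\kappa$ by (ii). For large $\kappa$, consider the maps into a great circle that make the angle $\pi\min\{1,\sqrt\kappa\,(s-|x_1|)_+\}$ with $e$, where $|x_1|\le\frac12$ and $s\ge0$. They show that $B\le B'\le(\pi^2+2)\sqrt\kappa<\kappa$. The single-domain formula then fails, and by part (b) the reversal is not uniform in space.
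\end{remark}

The rest of the paper contains the proofs. We call the setting of Theorem \ref{thm-domain}, with $N\to\infty$ and $\beta/(N^2\log N)\to\infty$, \emph{regime I}. We call the setting of Theorem \ref{thm-torus}, with $N\to\infty$ and $\beta\to\infty$ independently, \emph{regime II}. Limits, the symbol $o(1)$ and the word ``eventually'' refer to these regimes. In both of them, powers of $N$ and of $\eps$ are $e^{o(1)/\eps}$.

\section{Lattice approximation and a priori estimates}
Our first aim is the following description of the Gibbs measure.

\begin{theorem}\label{thm-static}
In both regimes, for all $c\in\R$ and $r>0$,
\begin{align}
\limsup\,\eps\log\nu\big(\dist(\sigma,K_c)\ge r\big)&\le-c,\label{upper}\\
\liminf\,\eps\log\nu\big(U_r(m_*)\big)&\ge-E_* .\label{lower}
\end{align}
\end{theorem}

\begin{corollary}\label{cor-well}
Both $\nu(O)$ and $\nu(\overline O)$ are of the form $e^{-(E_*+o(1))/\eps}$. For every $r>0$ there is $a>0$ such that eventually $\nu(\overline O\setminus U_r(m_*))\le e^{-a/\eps}\nu(O)$.
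\end{corollary}
\begin{proof}
If $c<E_*$, the closed set $\overline O$ is at a positive distance from the compact set $K_c$. By (A2), the same is true of $\overline O\setminus U_r(m_*)$ for some $c>E_*$. Now apply \eqref{upper} and \eqref{lower}.
\end{proof}

\subsection{Bounded domains}
In regime I we have $\eps N^3\log N\to0$ and $\eps N^3\log\beta\to0$. By restricting all spins to a cap of radius $\beta^{-1/2}$ we get $(C\beta)^{-|\Lambda|}\le Z\le1$. Hence
\begin{equation}\label{density}
d\nu=e^{-(E_N(\sigma)+o(1))/\eps}\,d\sigma\quad\text{uniformly on }M.
\end{equation}
The \emph{cell} of $\sigma$ is $V(\sigma)=\{\sigma':\max_x|\sigma'_x-\sigma_x|\le N^{-3}\}$. It has volume $e^{o(1)/\eps}$. The oscillation of $E_N$ on it is $O(1/N)$, since $\|H\|\le CN^2$. Every subset of $M$ is covered by $e^{o(1)/\eps}$ cells centred in that subset.

We use two standard facts about discrete energies, cf.\ \cite{AC}. First, if $\cD(\sigma^N)$ is bounded, then along a subsequence
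\begin{equation}\label{liminf}
\sigma^N\to u\text{ in }\LL,\qquad E(u)\le\liminf E_N(\sigma^N).
\end{equation}
This follows from the Riesz-Kolmogorov criterion on compact subsets of $D$, the bound $|\sigma^N|\le1$ and the weak convergence of difference quotients. Second, for every $u\in H^1(D,\Sp)$ there are $\sigma^N\in M$ with
\begin{equation}\label{recovery}
\sigma^N\to u\text{ in }\LL,\qquad \limsup E_N(\sigma^N)\le E(u).
\end{equation}
To see this, put $\sigma_x^y=u(x+y)$ with $y$ uniform in $[0,1/N]^3$. The mean of $\cD(\sigma^y)$ is at most $\frac12\|\nabla u\|^2$ by Jensen's inequality, and the mean of $\|\sigma^y-u\|^2$ tends to $0$. Choose $y$ so that $\cD(\sigma^y)+t_N\|\sigma^y-u\|^2$ does not exceed its mean, where $t_N\to\infty$ slowly.

\begin{proof}[Proof of Theorem \ref{thm-static} in regime I]
By \eqref{liminf}, $E_N\ge c-o(1)$ on $\{\dist(\sigma,K_c)\ge r\}$, so \eqref{upper} follows from \eqref{density}. For \eqref{lower}, integrate \eqref{density} over the cell of a configuration given by \eqref{recovery} for $u=m_*$.
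\end{proof}

The next lemma shows that there is no barrier between configurations that are close in $\LL$. No regularity of the configurations is assumed.

\begin{lemma}\label{lem-join}
For all $c\in\R$ and $\delta>0$ there is $\eta>0$ such that the following holds for large $N$. Any $\sigma,\sigma'\in M$ with $E_N(\sigma),E_N(\sigma')\le c$ and $\|\sigma-\sigma'\|\le\eta$ are joined by a sequence of at most $N^C$ configurations, in which consecutive terms differ in at most one spin and all terms satisfy $E_N\le c+\delta$.
\end{lemma}
\begin{proof}
Choose $\Gamma$ such that $E_N\le c$ implies $\cD\le\Gamma-1$, and assume $\delta\le1$. Since $\Phi$ is Lipschitz on bounded sets, it is enough to find a sequence that stays within distance $\delta$ of $\sigma$ and on which $\cD\le\max\{\cD(\sigma),\cD(\sigma')\}+\delta$.

\emph{Step 1: one bisection.} Let $\sigma,\sigma'$ be any two configurations with $\cD\le\Gamma$ that agree outside a lattice box. Let the longest side of the box have $n\ge12$ sites and point in the direction $x_1$. Put $\ell=n/N$ and $d=\|\sigma-\sigma'\|$, and fix an integer $1\le k\le n/12$. We construct $\sigma''$ such that
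\begin{equation}\label{bisect}
\cD(\sigma'')\le\max\{\cD(\sigma),\cD(\sigma')\}+C\Big(\frac\Gamma k+\frac{kd^2}{\ell^2}\Big),\qquad
\|\sigma''-\sigma\|+\|\sigma''-\sigma'\|\le C_0d .
\end{equation}
Moreover, each of the pairs $(\sigma,\sigma'')$ and $(\sigma'',\sigma')$ will agree outside a box in which the side $n$ has been replaced by $\lfloor3n/4\rfloor$.

Let $m=\lfloor n/(6k)\rfloor\ge n/(12k)$. There are $k$ disjoint slabs of the form $S=\{t\le Nx_1\le t+m\}$, $t\in\mathbb Z$, that cut the box in its middle third. For such a slab let $\chi$ be $0$ on its left, $1$ on its right, and affine in $x_1$ on $S$. Put
\[
w=(1-\chi)\sigma+\chi\sigma',\qquad w'=\chi\sigma+(1-\chi)\sigma' .
\]
Let $\cD_S$ be the part of $\cD$ coming from the edges with both ends in $S$. Then
\[
\cD_S(w)+\cD_S(w')\le C\Big(\cD_S(\sigma)+\cD_S(\sigma')+\frac{N^2}{m^2}\|(\sigma-\sigma')1_S\|^2\Big).
\]
For one of the $k$ slabs the right-hand side is at most $C(\Gamma/k+kd^2/\ell^2)$. We fix this slab.

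We project $w$ and $w'$ back to the sphere as in \cite{HKL}. For $|q|\le\frac12$ and $y\ne q$, let $P_q(y)$ be the point where the ray from $q$ through $y$ meets $\Sp$. The map $P_q$ fixes $\Sp$, and
\begin{equation}\label{proj}
|P_q(y)-P_q(y')|\le C\,\frac{|y-y'|}{|y-q|}.
\end{equation}
The integral of $|y-q|^{-2}$ over $\{|q|\le\frac12\}$ is bounded uniformly in $y$. Hence there is a $q$ for which
\[
\cD_S(P_qw)+\cD_S(P_qw')\le C\big(\cD_S(w)+\cD_S(w')\big).
\]
On every other edge $\chi$ is $0$ at both ends or $1$ at both ends. On such an edge $P_qw$ and $P_qw'$ together contribute exactly as much as $\sigma$ and $\sigma'$ together. So one of $P_qw$, $P_qw'$ satisfies the first inequality in \eqref{bisect}, and we call it $\sigma''$.

Taking $y=\sigma_x$ in \eqref{proj} gives $|\sigma''_x-\sigma_x|\le C|\sigma'_x-\sigma_x|$, and the second inequality follows. Finally, $\sigma''$ equals $\sigma$ on one side of $S$ and $\sigma'$ on the other, and it equals both outside the box. This gives the smaller boxes.

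\emph{Step 2: iteration.} Start with the given pair and a cube containing $\Lambda$. Insert $\sigma''$, apply Step 1 to each of the two new pairs, and continue as long as $n\ge N^{2/5}$. All boxes of generation $j$ have the same shape, and their longest side $\ell_j$ is comparable to $(3/4)^{j/3}$. The distance within a pair of generation $j$ is at most
\[
d_j=\min\{C_0^j\eta,\ 2\ell_j^{3/2}\}.
\]
In generation $j$ we take $k=\lceil A\ell_j^{-1/2}\rceil$, where $A$ is a large constant. This is allowed for large $N$, because $k\le CAN^{3/10}$. By \eqref{bisect}, the maximum of $\cD$ over the sequence increases in total by at most
\[
\frac{C\Gamma}A\sum_j\ell_j^{1/2}+CA\sum_j\ell_j^{-5/2}d_j^2 .
\]
Choose $A$ so that the first term is less than $\delta/3$. Since $\ell_j^{-5/2}d_j^2\le4\ell_j^{1/2}$, the second term tends to $0$ as $\eta\to0$, uniformly in $N$, by dominated convergence. So does $\sum_jd_j$. Choose $\eta$ so that both are less than $\delta/3$. In particular, the hypothesis $\cD\le\Gamma$ of Step 1 holds in every generation.

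\emph{Step 3: small boxes.} Once $n<N^{2/5}$, we cut the longest side in half by a plane and form the two configurations equal to $\sigma$ on one side and to $\sigma'$ on the other. At most $n^2$ edges of the box cross the plane. So one of the two has $\cD\le\max\{\cD(\sigma),\cD(\sigma')\}+Cn^2/N$. We insert it and continue until the boxes are single sites. These steps increase the maximum of $\cD$ by at most $CN^{-1/5}$ in total. They move a configuration by at most $2N^{-9/10}$ in $\LL$. There are $O(\log N)$ generations in all, so the final sequence has at most $N^C$ terms.
\end{proof}

\subsection{The torus}
In regime II the estimate \eqref{density} is false, and we replace it by the following inequality. Let $(e_i)$ be the standard basis of $\R^3$ and let $\nabla^N_if=N(f(\cdot+e_i/N)-f)$, so that $\cD(\sigma)=\frac12\|\nabla^N\sigma\|^2$. For each $x\in\Lambda$ and $i\in\{1,2,3\}$ let $g_{x,i}$ be an affine isometry of $\R^3$, and put $v_i(x)=N(\sigma_x-g_{x,i}\sigma_x)$. Lemma \ref{lem-RP} states that
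\begin{equation}\label{GD}
\int\exp\Big(-\frac1\eps\Big[\lb\nabla^N\sigma,v\rb+\frac12\|v\|^2\Big]\Big)d\pi\le1 .
\end{equation}
Let $h=(h_1,h_2,h_3)$ with $h_i\in\LL$. Taking for $g_{x,i}$ the translation by $N^{-1}$ times the mean of $h_i$ over the cube of $x$, we obtain
\begin{equation}\label{GD0}
\int e^{\lb\nabla^N\sigma,h\rb/\eps}\,d\pi\le e^{\|h\|^2/(2\eps)} .
\end{equation}

\begin{proof}[Proof of inequality \eqref{upper} in regime II]
Give $X=\{u\in\LL:|u|\le1\text{ a.e.}\}$ the weak topology, in which it is compact. The set of $u\in X$ such that $\lb u,u'\rb\le1-r^2/2$ for all $u'\in K_c$ is closed and does not meet $K_c$. It contains every $\sigma\in M$ with $\dist(\sigma,K_c)\ge r$. It is therefore enough to show that each $u\in X$ with $E(u)>c$ has a weak neighbourhood $\mathcal N$ with $\limsup\eps\log\nu(\mathcal N)\le-c$.

Suppose first that $\|u\|=1$. Then $\|\sigma-u\|^2=2-2\lb\sigma,u\rb$, so $\Phi(\sigma)$ is close to $\Phi(u)$ on a small weak neighbourhood of $u$. Since $E(u)>c$, there is a smooth $h$ with
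\[
-\lb u,\operatorname{div}h\rb-\tfrac12\|h\|^2+\Phi(u)>c .
\]
As $\lb\nabla^N\sigma,h\rb=-\lb\sigma,\operatorname{div}h\rb+O(1/N)$, the claim follows from \eqref{GD0} and Chebyshev's inequality.

Suppose now that $\|u\|^2=1-2\zeta$ with $\zeta>0$. Let $(f_j)$ be a real orthonormal basis of step functions consisting of eigenvectors of $(\nabla^N)^*\nabla^N$, with eigenvalues $\gamma_j$. The eigenvalue at frequency $k\in\mathbb Z^3\cap(-N/2,N/2]^3$ is $4N^2\sum_i\sin^2(\pi k_i/N)\ge16|k|^2$. Hence $\sum_{\gamma_j>0}\gamma_j^{-1}\le CN$.

Fix $\alpha>0$, and let $\Pi$ be the projection on the $f_j$ with $\gamma_j\ge2\alpha$. Apply \eqref{GD0} to
\[
h=\sqrt{\alpha\eps}\sum_{\gamma_j\ge2\alpha}\xi_j\gamma_j^{-1}\nabla^Nf_j ,
\]
and average over independent standard Gaussian variables $\xi_j$. This gives
\[
\int e^{\alpha\|\Pi\sigma\|^2/(2\eps)}d\pi\le\prod_{\gamma_j\ge2\alpha}\Big(1-\frac\alpha{\gamma_j}\Big)^{-1/2}\le e^{C\alpha N}=e^{C\alpha/(\beta\eps)} .
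\]
The function $\sigma-\Pi\sigma$ involves only the frequencies $|k|^2<\alpha/8$. So there is a weak neighbourhood $\mathcal N$ of $u$ on which $\|\sigma-\Pi\sigma\|^2\le\|u\|^2+\zeta$ for large $N$, that is, $\|\Pi\sigma\|^2\ge\zeta$. Therefore
\[
\eps\log\nu(\mathcal N)\le\sup_X|\Phi|-\frac{\alpha\zeta}2+\frac{C\alpha}\beta .
\]
We choose $\alpha$ large and then let $\beta\to\infty$.
\end{proof}

A map $R$ with values in $SO(3)$ acts on $M$ by $(R\sigma)_x=R(x)\sigma_x$, and this action preserves $d\sigma$. Although $E_N(\sigma)$ is typically huge, its change under a smooth rotation is given by the continuum energy.

\begin{lemma}\label{lem-twist}
Let $u:\T\to\Sp$ and $R:[0,1]\times\T\to SO(3)$ be smooth, and put
\[
Y_s(\sigma)=E_N(R_s\sigma)-E_N(\sigma)-E(R_su)+E(u).
\]
For all $\delta,\Theta>0$ and all sufficiently small $r>0$, eventually
\[
\sup_s\int_{U_r(u)\cap\{|Y_s|>\delta\}}e^{|Y_s|/\eps}\,d\nu\le e^{-\Theta/\eps}.
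\]
\end{lemma}
\begin{proof}
All estimates below are uniform in $s$, which we omit. Put $\eta=\|\sigma-u\|+1/N$ and $\Omega_i=R^{-1}\partial_iR$. Note that $\|\nabla^N\sigma\|\le CN\eta$. So pairing $\nabla^N\sigma$ with a field that is uniformly $O(1/N)$ produces an error $O(\eta)$.

For large $N$ we can write
\[
R(x+e_i/N)^{-1}R(x)=\exp(-\Omega_i^N(x)/N),
\]
where $\Omega_i^N(x)$ is antisymmetric and within $O(1/N)$ of $\Omega_i$ on the cube of $x$. Hence $|\nabla_i^N(R\sigma)|=|\nabla_i^N\sigma+\Omega_i\sigma+O(1/N)|$, and
\[
\cD(R\sigma)-\cD(\sigma)=\lb\nabla^N\sigma,\Omega\sigma\rb+\tfrac12\|\Omega u\|^2+O(\eta).
\]
On the other hand, summation by parts gives
\[
\tfrac12\|\nabla(Ru)\|^2-\tfrac12\|\nabla u\|^2=\lb\nabla u,\Omega u\rb+\tfrac12\|\Omega u\|^2
=\lb\nabla^N\sigma,\Omega u\rb+\tfrac12\|\Omega u\|^2+O(\eta).
\]
The terms with $\Phi$ contribute $O(\eta)$ to $Y$. Thus
\[
Y=\lb\nabla^N\sigma,\Omega(\sigma-u)\rb+O(\eta).
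\]

For $\theta\in\R$ apply \eqref{GD} to the isometries
\[
g_{x,i}(p)=\exp\big(-\theta\Omega_i^N(x)/N\big)p+\frac\theta N\,\Omega_i(x)u(x).
\]
Then $v=\theta\,\Omega(\sigma-u)+O(1/N)$. It follows that $\lb\nabla^N\sigma,v\rb+\frac12\|v\|^2=\theta Y+O(\eta)$, with a constant depending on $\theta$. Using both signs of $\theta$ we find, for $\theta>1$,
\[
\int_{U_r(u)}e^{\theta|Y|/\eps}d\nu\le2\exp\Big(\frac{\sup_X|\Phi|+C_\theta(r+1/N)}\eps\Big).
\]
On $\{|Y|>\delta\}$ we have $|Y|\le\theta|Y|-(\theta-1)\delta$. We choose $\theta$ large and then $r$ small.
\end{proof}

\begin{proof}[Proof of inequality \eqref{lower} in regime II]
Inequality \eqref{upper} was proved without (A2), so we may apply it with $\Phi=0$ and a small $c>0$. Together with the Poincar\'e inequality it shows that $\pi$ concentrates near the constant maps. These are covered by finitely many small balls, and $\pi$ is invariant under constant rotations. So $\liminf\pi(U_r(p))>0$ for every $r>0$, and
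\[
\nu(U_r(p))\ge e^{-(E(p)+Cr+o(1))/\eps}.
\]
Recall that $m_*=Rp$, and apply Lemma \ref{lem-twist} to $u=p$ and this $R$. Given $\delta>0$, for small $r$ the set $G=U_r(p)\cap\{|Y|\le\delta\}$ eventually carries half of the mass of $U_r(p)$. Moreover $RG\subset U_{2r}(m_*)$ for large $N$, and
\[
\nu(RG)=\int_Ge^{-(E_N(R\sigma)-E_N(\sigma))/\eps}d\nu\ge e^{-(E_*-E(p)+\delta)/\eps}\nu(G).
\]
Since $r$ and $\delta$ can be taken arbitrarily small, \eqref{lower} follows.
\end{proof}

\section{Exit times and the proof of the theorems}
We begin with the estimate that keeps the process in the well.

\begin{lemma}\label{lem-stay}
Let $K_c$ be the union of compact sets $K'\ni m_*$ and $K''$ with $\dist(K',K'')\ge4r$. The set $K''$ may be empty. For every $\delta>0$ there is $a>0$ such that eventually
\[
\PP\Big(\dist(\sigma(t),K')\ge3r\ \text{ for some }t\le e^{(c-E_*-\delta)/\eps}\Big)\le e^{-a/\eps}.
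\]
\end{lemma}
\begin{proof}
Choose a finite $r$-dense subset $\{u_j\}$ of $K'$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,4r^2]$ and to $1$ on $[9r^2,\infty)$. Put $F(\sigma)=\prod_j\chi(\|\sigma-u_j\|^2)$. Then $F=0$ where $\dist(\sigma,K')<r$, and $F=1$ where $\dist(\sigma,K')\ge3r$. In particular $\cL F=0$ where $\dist(\sigma,K_c)<r$.

On $M$, $F$ is a smooth function of the linear functionals $\lb\sigma,u_j\rb$. Since $\|H\|\le CN^2$ and $\eps N^3\le N^2$, we have $|\cL F|\le CN^2$.

Let $T=e^{(c-E_*-\delta)/\eps}$. On the event $\sigma(0)\in U_r(m_*)$ we apply Dynkin's formula up to the first time that $\dist(\sigma(t),K')\ge3r$, or up to $T$ if that is earlier. Since $\nu$ is invariant and $\mu\le\nu/\nu(O)$, the probability in the lemma is at most
\[
\mu\big(M\setminus U_r(m_*)\big)+CN^2T\,\frac{\nu(\dist(\sigma,K_c)\ge r)}{\nu(O)} .
\]
The claim follows from \eqref{upper} and Corollary \ref{cor-well}.
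\end{proof}

For the opposite bound we move the measure $\nu$ along a path. This is a form of the path method of \cite{HKS}.

\begin{lemma}\label{lem-path}
Let $R_s\in SO(3)^\Lambda$, $s\in[0,1]$, be a continuous, piecewise smooth path with $R_0=I$ and $|\partial_sR_s(x)|\le\Gamma$ for all $s$ and $x$. For measurable $V\subset M$ and smooth $F$,
\[
\int_V|F-F\circ R_1|\,d\nu\le C\Gamma\,\|\nabla_MF\|_\nu\,\sup_s\Big(\int_Ve^{(E_N(R_s\sigma)-E_N(\sigma))/\eps}d\nu\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
We have $|F(\sigma)-F(R_1\sigma)|\le C\Gamma\int_0^1\|\nabla_MF(R_s\sigma)\|\,ds$. Since $R_s$ preserves $d\sigma$,
\[
\int\|\nabla_MF(R_s\sigma)\|^2\,e^{-(E_N(R_s\sigma)-E_N(\sigma))/\eps}d\nu=\|\nabla_MF\|_\nu^2 .
\]
The lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

Put $B^*=B$ in regime I and $B^*=\Bs$ in regime II.

\begin{proposition}\label{prop-transport}
For every $\delta>0$ there is $a>0$ such that eventually the following holds. There are finitely many sets $V_j\subset M$ and rotations $R^j\in SO(3)^\Lambda$ such that $\mu(\bigcup_jV_j)\ge1-e^{-a/\eps}$, $R^jV_j\cap\overline O=\emptyset$, and for all smooth $F$
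\begin{equation}\label{transport}
\sum_j\int_{V_j}|F-F\circ R^j|\,d\nu\le e^{(B^*-E_*+\delta)/(2\eps)}\,\|\nabla_MF\|_\nu .
\end{equation}
\end{proposition}
It is enough to prove this with $4\delta$ in place of $\delta$ in \eqref{transport}.

\begin{proof}[Proof in regime II]
Let $R$ be any smooth rotation path, and let $c=\max_sE(R_sm_*)$. We apply Lemma \ref{lem-twist} with $u=m_*$. For small $r$ we have $U_r(m_*)\subset O$, and eventually
\[
\int_{U_r(m_*)}e^{(E_N(R_s\sigma)-E_N(\sigma))/\eps}d\nu\le e^{(c-E_*)/\eps}\big(e^{\delta/\eps}\nu(O)+e^{-\Theta/\eps}\big).
\]
Take $\Theta>|E_*|$. Corollary \ref{cor-well} and Lemma \ref{lem-path} then give
\begin{equation}\label{transport2}
\int_{U_r(m_*)}|F-F\circ R_1|\,d\nu\le e^{(c-2E_*+2\delta)/(2\eps)}\,\|\nabla_MF\|_\nu .
\end{equation}
Now choose $R$ with $c\le E_*+\Bs+\delta$ and $R_1m_*\notin\overline O$. We use the single set $V_1=U_r(m_*)\cap M$ and $R^1=R_1$. If $r$ is small and $N$ is large then $R_1V_1\cap\overline O=\emptyset$. The bound on $\mu(V_1)$ is in Corollary \ref{cor-well}.
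\end{proof}

\begin{proof}[Proof in regime I]
We first check that $\fc(\LL\setminus\overline O)=\fc(\LL\setminus O)$. Let $\Psi_t$ be the flow on $\Sp$ of the vector field $(p\cdot e)p-e$. If $u\in H^1(D,\Sp)$ and $\bar u\cdot e=b$, then $t\mapsto\Psi_t(u)$ is continuous in $H^1$ and lies outside $\overline O$ for $t>0$. Otherwise $u$ would take only the values $\pm e$, and so be constant, which contradicts $|b|<1$.

Put $c=E_*+B+\delta$, and let $\eta$ be given by Lemma \ref{lem-join} for the level $c+\delta$ and the tolerance $\delta$. The component of $m_*$ in $K_c$ is connected and is not contained in $\overline O$. So it contains points $u_0=m_*,u_1,\dots,u_l$ with $\|u_i-u_{i-1}\|\le\eta/3$ and $u_l\notin\overline O$. We approximate $u_1,\dots,u_l$ by configurations as in \eqref{recovery}. Let
\[
G=\{\sigma\in O\cap U_{\eta/3}(m_*):\ E_N(\sigma)\le E_*+\delta\}.
\]
By \eqref{density} and Corollary \ref{cor-well}, $\mu(G)\ge1-e^{-a/\eps}$. By \eqref{liminf}, $E_N\ge E_*-o(1)$ on $G$. By Lemma \ref{lem-join}, every $\sigma\in G$ is joined to the approximation of $u_l$ by at most $N^C$ changes of one spin, along which $E_N\le c+2\delta$. For large $N$ the cell of that approximation does not meet $\overline O$.

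Cover $G$ by $e^{o(1)/\eps}$ cells $V_j=V(\sigma^j)$ with $\sigma^j\in G$. In the sequence that starts at $\sigma^j$, perform each change by rotating the spin concerned. During such a rotation $E_N$ varies by $O(1/N)$. We obtain a path $R^j_s$ as in Lemma \ref{lem-path}, with $\Gamma\le N^C$. Since $R_s^jV_j=V(R_s^j\sigma^j)$, for $\sigma\in V_j$ we have
\[
E_N(R^j_s\sigma)\le c+2\delta+o(1),\qquad E_N(\sigma)\ge E_*-o(1).
\]
By \eqref{density}, the last integral in Lemma \ref{lem-path} is at most $e^{(c+2\delta-2E_*+o(1))/\eps}$. We put $R^j=R_1^j$ and sum over $j$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-domain} and \ref{thm-torus}}
We may assume that $\delta<B$.

\emph{The lower bound.} Let $c=E_*+B-\delta/2$. The component of $m_*$ in $K_c$ does not meet the closed set $\LL\setminus O$. In a compact metric space, a component is the intersection of the open and closed sets that contain it. Hence $K_c$ is a disjoint union of compact sets $K'$ and $K''$ with $m_*\in K'\subset O$. For small $r$, the set $K'$ is at distance at least $4r$ from $K''$ and from $\LL\setminus O$. Lemma \ref{lem-stay} gives $\PP(\tau\le e^{(B-\delta)/\eps})\le e^{-a/\eps}$.

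\emph{The upper bound.} Let $T=e^{(B^*+\delta)/\eps}$. Choose a smooth function $\psi\ge0$ on $M$ with $\{\psi>0\}=M\setminus\overline O$. For $n\ge1$ let $F_n$ be the smooth solution of the elliptic equation
\[
(T^{-1}+n\psi-\cL)F_n=T^{-1}
\]
on the compact manifold $M$. By the Feynman-Kac formula,
\[
F_n(\sigma)=\frac1T\int_0^\infty e^{-t/T}\,\EE_\sigma\exp\Big(-n\int_0^t\psi(\sigma(s))\,ds\Big)dt .
\]
Thus $0\le F_n\le1$ and $F_n(\sigma)\ge(1-e^{-1})\PP_\sigma(\tau>T)$. Since the paths are continuous, $F_n\to0$ on $M\setminus\overline O$ as $n\to\infty$. Multiplying the equation by $F_n$ and using \eqref{form} we get
\[
\limsup_{n\to\infty}\,\lambda_2\eps\|\nabla_MF_n\|_\nu^2\le\frac1T\limsup_{n\to\infty}\int F_n\,d\nu\le\frac{\nu(\overline O)}T .
\]
Apply Proposition \ref{prop-transport} to $F_n$, with $\delta/2$ in place of $\delta$, and let $n\to\infty$ for fixed $N$ and $\beta$. The functions $F_n\circ R^j$ tend to $0$ on $V_j$. Therefore
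\[
(1-e^{-1})\int_{\bigcup_jV_j}\PP_\sigma(\tau>T)\,d\nu\le e^{(B^*-E_*+\delta/2)/(2\eps)}\Big(\frac{\nu(\overline O)}{\lambda_2\eps T}\Big)^{1/2}.
\]
By Corollary \ref{cor-well}, the right-hand side equals $\nu(O)\,e^{-(\delta/4+o(1))/\eps}$. Since $\mu(\bigcup_jV_j)\ge1-e^{-a/\eps}$, this proves part (a).

Part (b) follows from (a) and Lemma \ref{lem-stay}, applied with $c=E_*+B^*+2\delta$, $K''=\emptyset$ and $r/3$ in place of $r$. \qed

\subsection{Proof of Theorem \ref{thm-neel}}
The rotation $Q$ preserves $\nu$, and $\overline O\cup Q\overline O=\LL$. So by Corollary \ref{cor-well}, $\nu(M)=e^{-(E_*+o(1))/\eps}$, and for every $r>0$ there is $a>0$ such that eventually
\begin{equation}\label{twowells}
\nu\big(M\setminus(U_r(e)\cup U_r(-e))\big)\le e^{-a/\eps}\nu(O).
\end{equation}
We may assume that $\delta<B'$. For $c=E_*+B'-\delta/2$, split $K_c$ as above into compact sets $K'\ni e$ and $K''\ni-e$, and take $r$ small. By Lemma \ref{lem-stay}, the process avoids $U_r(-e)$ up to time $e^{(B'-\delta)/\eps}$, except on an event of exponentially small probability. By \eqref{twowells} and the invariance of $\nu$, at each such time it lies in $U_r(e)$ with probability $1-o(1)$, uniformly in the time. This proves the first inequality.

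For the second, let $F_t(\sigma)=\EE_\sigma\,\bar\sigma(t)\cdot e$, so that $|F_t|\le1$. Since $Q\in SO(3)$ preserves $E_N$ and the vector product, it commutes with $\cL$. Hence $F_t\circ Q=-F_t$. By \eqref{form},
\[
2\lambda_2\eps\int_0^t\|\nabla_MF_s\|_\nu^2\,ds\le\nu(M).
\]
Let $t\ge e^{(B'+\delta)/\eps}$, and choose $s\le t$ with $\|\nabla_MF_s\|^2_\nu\le\nu(M)/(2\lambda_2\eps t)$.

By Proposition \ref{prop-equal} there is a smooth rotation path with $R_1=Q$ along which the energy of $e$ is at most $E_*+B'+\delta/4$. Inequality \eqref{transport2}, with $\delta/8$ in place of $\delta$, gives for small $r$
\[
2\int_{U_r(e)}|F_s|\,d\nu\le e^{(B'-E_*+\delta/2)/(2\eps)}\|\nabla_MF_s\|_\nu\le\nu(O)\,e^{-(\delta/4+o(1))/\eps}.
\]
The integral of $|F_s|$ over $U_r(-e)$ is the same, and the rest of $M$ is controlled by \eqref{twowells}. Finally, the transition semigroup is a contraction on $L^1(\nu)$. Hence, with a smaller $a>0$,
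\[
|\EE\,\bar\sigma(t)\cdot e|\le\frac1{\nu(O)}\int|F_t|\,d\nu\le\frac1{\nu(O)}\int|F_s|\,d\nu\le e^{-a/\eps}.
\]
\qed

\begin{appendix}
\section{}
Here we prove \eqref{GD}. For translations it is the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}, and for rotations it is a diamagnetic inequality as in \cite{BFS}. The reflection argument of \cite{FILS} gives both at once.

\begin{lemma}\label{lem-RP}
Let $D=\T$ and let $N\ge4$ be even. To each oriented edge $(x,y)$ attach an affine isometry $g_{xy}$ of $\R^3$, with $g_{yx}=g_{xy}^{-1}$. Then
\[
Z(g):=\int\exp\Big(-\frac\beta2\sum_{\{x,y\}}|\sigma_y-g_{xy}\sigma_x|^2\Big)d\sigma\le Z .
\]
\end{lemma}
\begin{proof}
Take a reflection $\vartheta$ of the torus in a pair of parallel planes that bisect edges. It exchanges two halves $\Lambda^-$ and $\Lambda^+$, and the bisected edges are of the form $(x,\vartheta x)$ with $x\in\Lambda^-$. For each of them write
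\[
e^{-\beta|g_{x,\vartheta x}\sigma_x-\sigma_{\vartheta x}|^2/2}=\EE\,e^{i\sqrt\beta\,\xi_x\cdot(g_{x,\vartheta x}\sigma_x-\sigma_{\vartheta x})},
\]
where the $\xi_x$ are independent standard Gaussian vectors. Then $Z(g)=\EE\,F^-(\xi)\overline{F^+(\xi)}$, where $F^\pm$ is an integral over the spins in $\Lambda^\pm$.

Let $g^\pm$ agree with $g$ inside $\Lambda^\pm$, with the mirror image of this assignment inside the other half, and with the identity on the bisected edges. Since $|g_{x,\vartheta x}p-g_{x,\vartheta x}p'|=|p-p'|$, we have $\EE|F^\pm|^2=Z(g^\pm)$. By the Cauchy-Schwarz inequality,
\[
Z(g)^2\le Z(g^-)Z(g^+).
\]

The function $Z(g)$ is continuous and tends to $0$ when one of the translation parts tends to infinity. So it attains its maximum. Among the maximisers choose one with the fewest edges on which $g$ is not the identity. If there is such an edge, take a reflection that bisects it. Then both $g^-$ and $g^+$ are maximisers, and one of them has fewer such edges than $g$. This contradiction shows that the identity is a maximiser.
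\end{proof}
Since $N(\sigma_{x+e_i/N}-g_{x,i}\sigma_x)=\nabla_i^N\sigma(x)+v_i(x)$, the left-hand side of \eqref{GD} equals $Z(g)/Z$.

\section{}
This Appendix contains the proof of Proposition \ref{prop-equal}.

\begin{proof}[Proof in case (i)]
Let $\mathbf n$ be a unit normal to the mirror plane, and let $P$ be the orthogonal projection on that plane. The mirror image of $m_*$ is also a minimiser on $\overline O$, so $m_*=Pm_*$. For a map $w$ with values in the closed unit disc of the plane, put
\[
z=(1-|w|^2)^{1/2},\qquad \hat w=w+z\mathbf n .
\]
If $w=Pu$ with $u\in H^1(D,\Sp)$, then $E(\hat w)=E(u)$ and $\hat w\cdot e=u\cdot e$. Also $\|\hat w_0-\hat w_1\|\le C\|w_0-w_1\|^{1/2}$.

The Dirichlet energy of $\hat w$ is convex in $w$; compare the uniqueness theory for harmonic maps into a hemisphere \cite{SaSh}. Indeed, for $w_s=(1-s)w_0+sw_1$ we have
\[
z_s^2=(1-s)z_0^2+sz_1^2+s(1-s)|w_0-w_1|^2 .
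\]
Since the Euclidean norm is $1$-Lipschitz,
\[
|\nabla z_s|^2\le(1-s)|\nabla z_0|^2+s|\nabla z_1|^2+s(1-s)|\nabla(w_0-w_1)|^2 .
\]
Adding $|\nabla w_s|^2$ cancels the last term and gives $|\nabla\hat w_s|^2\le(1-s)|\nabla\hat w_0|^2+s|\nabla\hat w_1|^2$. Consequently
\begin{equation}\label{convex}
E(\hat w_s)\le\max\{E(\hat w_0),E(\hat w_1)\}+C\|w_0-w_1\|^{1/2}.
\end{equation}

Let $c>E_*+B$ and $\rho\in(0,1)$. There are points $u_0=m_*,\dots,u_l$ in $K_c$ with $\|u_i-u_{i-1}\|\le\rho$ and $u_l\notin O$. Put $w^i=Pu_i$ and $w^{l+1}=(1-\rho)w^l-\rho e$. The mean of $w^{l+1}\cdot e$ is less than $b$, and $E(\hat w^{l+1})\le c+C\rho^{1/2}$ by convexity.

We replace each $w^i$ with $i\ge1$ by a nearby smooth map with values in the open disc. To do so, multiply it by a factor slightly smaller than $1$, which by convexity does not increase the Dirichlet energy of $\hat w^i$. Then approximate it in $H^1$ by smooth maps with values in the smaller closed disc, on which $w\mapsto\hat w$ is continuous in $H^1$.

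By \eqref{convex}, the polygon through these maps gives a path $\gamma_s$ from $m_*$ to $\LL\setminus\overline O$ with $E(\gamma_s)\le c+C\rho^{1/2}$. Every side except the first is smooth in $(s,x)$. On the first side $|w^0|=1>|w^1|$, so $1-|w_s|^2$ is $s$ times a smooth positive function. The substitution $s=t^2$ makes this side smooth as well. After a reparametrisation, $\gamma$ is smooth and takes values in a closed hemisphere.

For $p\ne-\mathbf n$ let $\varrho(p)$ be the rotation by the smallest angle that takes $\mathbf n$ to $p$. It is smooth in $p$. Then $R_s=\varrho(\gamma_s)\varrho(m_*)^{-1}$ is a smooth rotation path with $R_sm_*=\gamma_s$. Letting $\rho\to0$ and $c\downarrow E_*+B$ we get $\Bs\le B$.

For the last assertion of the proposition, use a chain that ends at $u_l=-e$, keep this endpoint fixed, and treat the last side like the first. Then $R_1$ is a constant rotation with $R_1e=-e$. It is joined to $Q$ by composing it with constant rotations about $e$, and these leave the map $-e$ unchanged.
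\end{proof}

\begin{proof}[Proof in case (ii)]
Let $u\in H^1(D,\Sp)$, and let $p$ be any unit vector with $\bar u=|\bar u|p$. Then $\|u-\bar u\|^2=|D|(1-|\bar u|^2)$. Since $\Phi'(\bar u)$ is constant, it is orthogonal to $u-\bar u$. Hence
\[
\Phi(u)\ge\Phi(\bar u)-\tfrac12{\rm Lip}(\Phi')\|u-\bar u\|^2,\qquad
\Phi(\bar u)\ge\Phi(p)-|D|(1-|\bar u|)\sup_{|q|\le1}|\Phi'(q)| .
\]
Together with the Poincar\'e inequality and (ii), this gives a constant $c_0>0$ such that
\[
E(u)\ge\Phi(p)+c_0(1-|\bar u|^2).
\]
If $u\in\overline O$ we can choose $p\in\overline O$, so $m_*$ is constant.

Let $\mathcal C$ be the component of $m_*$ in $K_c$. If $\mathcal C$ contains a map with mean zero, then $\Phi\le c$ on all of $\Sp$. Otherwise $\{\bar u/|\bar u|:u\in\mathcal C\}$ is a connected subset of $\{p\in\Sp:\Phi(p)\le c\}$. The components of the open set $\{p\in\Sp:\Phi(p)<c+\delta\}$ are open and are connected by smooth paths. So in both cases, if $\mathcal C$ meets $\LL\setminus O$, there is a smooth path of constants from $m_*$ to $\{p\cdot e<0\}$ on which $\Phi<c+\delta$. If $\mathcal C$ contains $-e$, there is such a path to $-e$. These paths lift to paths of constant rotations, and the endpoint is adjusted to $Q$ as in case (i).
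\end{proof}
\end{appendix}

\begin{thebibliography}{99}
\bibitem{AC} R. Alicandro and M. Cicalese, \emph{A general integral representation result for continuum limits of discrete energies with superlinear growth}, SIAM J. Math. Anal. 36 (2004), 1--37.
\bibitem{BBNP} L. Ba\v nas, Z. Brze\'zniak, M. Neklyudov and A. Prohl, \emph{Stochastic Ferromagnetism: Analysis and Numerics}, De Gruyter, 2014.
\bibitem{BBC} F. Bethuel, H. Brezis and J.-M. Coron, \emph{Relaxed energies for harmonic maps}, in: Variational Methods, Birkh\"auser, 1990, 37--52.
\bibitem{Braun} H.-B. Braun, \emph{Thermally activated magnetization reversal in elongated ferromagnetic particles}, Phys. Rev. Lett. 71 (1993), 3557--3560.
\bibitem{Brown} W. F. Brown, \emph{Thermal fluctuations of a single-domain particle}, Phys. Rev. 130 (1963), 1677--1686.
\bibitem{BFS} D. Brydges, J. Fr\"ohlich and E. Seiler, \emph{On the construction of quantized gauge fields. I. General results}, Ann. Physics 121 (1979), 227--284.
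\bibitem{BG} Z. Brze\'zniak and B. Goldys, \emph{Weak solutions of the stochastic Landau-Lifshitz-Gilbert equation}, arXiv preprint, January 2009.
\bibitem{BGJ1} Z. Brze\'zniak, B. Goldys and T. Jegaraj, \emph{Weak solutions of a stochastic Landau-Lifshitz-Gilbert equation}, Appl. Math. Res. Express 2013, 1--33.
\bibitem{BGJ2} Z. Brze\'zniak, B. Goldys and T. Jegaraj, \emph{Large deviations and transitions between equilibria for stochastic Landau-Lifshitz-Gilbert equation}, Arch. Ration. Mech. Anal. 226 (2017), 497--558.
\bibitem{BGL} Z. Brze\'zniak, F. Gu and L. Li, \emph{Exit times and profiles for the one-dimensional stochastic Landau-Lifshitz-Gilbert equation}, arXiv:2610.34823.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978), 1--34.
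\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Comm. Math. Phys. 50 (1976), 79--95.
\bibitem{Gao} Y. Gao, K. Kirkpatrick, J. Marzuola, J. Mattingly and K. Newhall, \emph{Limiting behaviors of high dimensional stochastic spin ensembles}, arXiv:1806.05282.
\bibitem{GH} E. Gussetti and A. Hocquet, \emph{A pathwise stochastic Landau-Lifshitz-Gilbert equation with application to large deviations}, J. Funct. Anal. 285 (2023), 110094.
\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.
\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock, \emph{Asymptotics of the spectral gap with applications to the theory of simulated annealing}, J. Funct. Anal. 83 (1989), 333--347.
\bibitem{KRV} R. V. Kohn, M. G. Reznikoff and E. Vanden-Eijnden, \emph{Magnetic elements at finite temperature and large deviation theory}, J. Nonlinear Sci. 15 (2005), 223--253.
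\bibitem{MW} N. D. Mermin and H. Wagner, \emph{Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models}, Phys. Rev. Lett. 17 (1966), 1133--1136.
\bibitem{Neel} L. N\'eel, \emph{Th\'eorie du tra\^{\i}nage magn\'etique des ferromagn\'etiques en grains fins avec applications aux terres cuites}, Ann. G\'eophys. 5 (1949), 99--136.
\bibitem{SaSh} E. Sandier and I. Shafrir, \emph{On the uniqueness of minimizing harmonic maps to a closed hemisphere}, Calc. Var. Partial Differential Equations 2 (1994), 113--122.
\bibitem{SchSh} R. H. Schonmann and S. B. Shlosman, \emph{Wulff droplets and the metastable relaxation of kinetic Ising models}, Comm. Math. Phys. 194 (1998), 389--462.
\bibitem{Thiaville} A. Thiaville, J. M. Garc\'{\i}a, R. Dittrich, J. Miltat and T. Schrefl, \emph{Micromagnetic study of Bloch-point-mediated vortex core reversal}, Phys. Rev. B 67 (2003), 094410.
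\end{thebibliography}

\end{document}
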